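# A short proof that reflection is optimal in two-sided singular control of Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mordecki and Oliú proved that reflection in an interval is optimal for the discounted and the ergodic two-sided singular control of a Lévy process with convex running cost. They also proved that the derivative of the discounted value is the value of a Dynkin game. We give a short proof of both theorems, under weaker hypotheses. We take a widest interval on which the expected discounted marginal cost of the reflected process stays within the limits set by the two control prices. Optimality then follows from the tangent-line inequality, and the saddle point from a comparison of paths. The proof uses no stochastic calculus, no generator or HJB equation, and no theory of Dynkin games.

## 1. The problem and the theorems

Let $X$ be a real Lévy process with respect to a right-continuous complete filtration, with $X_0=0$ and $\mathbf E|X_1|<\infty$. The process started at $x$ is $x+X$. Fix $q_u,q_d>0$ and put $q=q_u+q_d$. Let $c:\mathbb R\to[0,\infty)$ be convex, with a minimum at $0$ and $c(x)\to\infty$ as $|x|\to\infty$. Set
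$$
\epsilon_0=\min\Big\{\lim_{r\to\infty}\frac{c(r)}{r\,q_d},\ \lim_{r\to\infty}\frac{c(-r)}{r\,q_u}\Big\}\in(0,\infty].
$$

**Controls.** An *admissible control* is a pair $(U,D)$ of adapted, nonnegative, nondecreasing, right-continuous processes with $\mathbf E(U_t+D_t)<\infty$ for all $t$. We put $U_{0-}=D_{0-}=0$, so Stieltjes integrals include the jump at time $0$. The controlled process and its accumulated cost are
$$
Y_t=x+X_t+U_t-D_t,\qquad C_t=\int_0^t c(Y_s)\,ds+q_uU_t+q_dD_t .
$$
The discounted and ergodic costs are
$$
J_\epsilon(x,U,D)=\mathbf E\int_{[0,\infty)}e^{-\epsilon t}\,dC_t=\epsilon\int_0^\infty e^{-\epsilon t}\,\mathbf EC_t\,dt,
\qquad
J(x,U,D)=\limsup_{T\to\infty}\frac{\mathbf EC_T}{T}. \tag{1}
$$
Their infima over admissible controls are $G_\epsilon(x)$ and $G(x)$.

**Reflection.** For $a<b$, *reflection in $[a,b]$* is the solution $(U,D)$ of the Skorokhod problem: $Y$ stays in $[a,b]$, $dU$ is carried by $\{t:Y_t=a\}$, and $dD$ is carried by $\{t:Y_t=b\}$. It exists and is unique for every càdlàg path [KLRS].

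Reflection in $[0,0]$ means that $Y\equiv0$ and that $U,D$ are the upward and downward variations of $-x-X$, including the initial jump $-x$. It is admissible if $X$ has bounded variation, and has infinite cost otherwise.

A *band* is an interval of either kind. We write $J_\epsilon(x;a,b)$ and $J(x;a,b)$ for the costs of reflection in it.

**The game.** Let $\tau_x(a)=\inf\{t\ge0:x+X_t\le a\}$ and $\sigma_x(b)=\inf\{t\ge0:x+X_t\ge b\}$. For $c\in C^1$ and stopping times $\tau,\sigma$, put
$$
M_x(\tau,\sigma)=\mathbf E\Big[\int_0^{\tau\wedge\sigma}e^{-\epsilon t}c'(x+X_t)\,dt-q_ue^{-\epsilon\tau}\mathbf 1_{\{\tau<\sigma\}}+q_de^{-\epsilon\sigma}\mathbf 1_{\{\sigma\le\tau\}}\Big].
$$
A term discounted at an infinite time is $0$. We use $M_x$ only when $c'(x+X_t)$ is bounded above or bounded below before $\tau\wedge\sigma$, so it is well defined.

**Theorem A.** *Let $0<\epsilon<\epsilon_0$.*

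*(i) There are $a_\epsilon\le0\le b_\epsilon$ such that reflection in $[a_\epsilon,b_\epsilon]$ is admissible and $G_\epsilon(x)=J_\epsilon(x;a_\epsilon,b_\epsilon)$ for all $x$. These bands stay bounded as $\epsilon\downarrow0$.*

*(ii) If $c\in C^1$, then $G_\epsilon\in C^1$, and the band can be chosen so that*
$$
a_\epsilon=\max\{x:G_\epsilon'(x)=-q_u\}<0<\min\{x:G_\epsilon'(x)=q_d\}=b_\epsilon .
$$
*For all $x$ and all stopping times $\tau,\sigma$,*
$$
M_x(\tau,\sigma_x(b_\epsilon))\le G_\epsilon'(x)\le M_x(\tau_x(a_\epsilon),\sigma). \tag{2}
$$
*In particular,*
$$
G_\epsilon'(x)=M_x(\tau_x(a_\epsilon),\sigma_x(b_\epsilon))=\sup_{a\le0}\inf_{b\ge0}M_x(\tau_x(a),\sigma_x(b)).
$$

*(iii) If $c\in C^2$ and $X$ has unbounded variation, then $G_\epsilon\in C^2$.*

**Theorem B.** *The function $G$ is a finite constant, and $\epsilon G_\epsilon\to G$ uniformly on compact sets as $\epsilon\downarrow0$. Every sequence $\epsilon_n\to0$ has a subsequence along which $(a_{\epsilon_n},b_{\epsilon_n})$ converges. For any such limit $(a,b)$, reflection in $[a,b]$ is admissible and $J(x;a,b)=G$ for all $x$.*

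These statements contain Theorems 1 and 2 of Mordecki and Oliú [MO]. Their hypothesis $c(x)+M\ge N|x|^{1+\alpha}$ gives $\epsilon_0=\infty$ if $\alpha>0$, and $\epsilon_0>0$ if $\alpha=0$.

In the displays of [MO, Theorem 1], the payoffs $-q_u$ and $q_d$ are interchanged. This is a misprint, since it would give $G_\epsilon'=q_d$ below $a_\epsilon$. Our $M_x$ is the payoff used in their proof, in Section 3 of [MO]. The rule for ties $\tau=\sigma$ plays no role below.

## 2. Previous work and what is new

For Brownian motion these problems are classical; see Karatzas [K], Harrison and Taksar [HT], and Taksar [T]. Baurdoux and Yamazaki [BY] solved the discounted problem for spectrally negative Lévy processes using scale functions. One-sided control of a general Lévy process was solved by Noba and Yamazaki [NY], and extended to state-dependent prices by Mordecki, Muler and Oliú [MMO]. Both of these papers verify optimality through variational inequalities.

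For two-sided control of a general Lévy process, the only proof I know is that of [MO], on which the later work [O] also relies. It has four stages:

1. Solve the game with the general theorems of Ekström and Peskir [EP] and Peskir [P].
2. Show that a primitive of the game's value is smooth enough and solves an integro-differential HJB equation.
3. Prove four verification theorems with Itô's formula.
4. Prove continuity of the control costs in the barriers, using identities from [AAGP], with separate arguments for collapsing bands in bounded and unbounded variation.

**What is new** is a proof that needs none of these stages. The barriers come from maximizing $b-a$ over a compact subset of the plane (Step 1). One convexity inequality gives both optimality and the formula for $G_\epsilon'$ (Step 2). The game is then a corollary (Step 3). Both limit passages need only lower semicontinuity of variation.

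The proof also gives slightly more than [MO]:

- The approximation and integrability hypothesis of [MO, Definition 2(iii)] is dropped, so $c$ may grow arbitrarily fast.
- Part (ii) needs $c\in C^1$ rather than $c\in C^2$.
- The threshold $\epsilon_0$ is explicit and cannot be increased (see the remark after Step 6).

**Borrowed ideas.** Condition (6) below is the two-sided analogue of the barrier equation of [NY]. Step 2 is the first-order sufficiency argument of convex singular control, as in Cadenillas and Haussmann [CH] and Bank and Riedel [BR]. Karatzas and Wang [KW] derive a game from a control problem in a finite-horizon setting. Formula (3) is a form of the explicit Skorokhod map of [KLRS, BKR]. The bound in Step 1 and the difference quotients in Step 5 adapt Propositions 6 and 8 of [MO]. All of these are proved here.

Beyond textbook facts and the existence and uniqueness of reflection, we quote one result, and only for part (iii).

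**Rogozin's theorem** [S, Theorem 47.1]. *If $X$ has unbounded variation, then almost surely it takes both strictly positive and strictly negative values in every interval $(0,t)$.*

## 3. The reflected process

Throughout, "by symmetry" refers to changing the sign of the state, which exchanges the two barriers and the two controls.

Let $Y=Y^x$ be $x+X$ reflected in a band $[a,b]$. For $0\le s\le t$ put
$$
R_{s,t}(y)=(y+X_t-X_s)\wedge\inf_{s\le u\le t}(b+X_t-X_u).
$$

**Lemma.** *We have*
$$
Y_t=R_{0,t}(x)\vee\sup_{0\le s\le t}R_{s,t}(a). \tag{3}
$$
*Moreover:*

*(a) $Y_t$ is nondecreasing and $1$-Lipschitz in each of $x,a,b$. It depends on $x$ only through $Y_0=(x\vee a)\wedge b$.*

*(b) $(Y_{s+t})_{t\ge0}$ is the reflection of $(Y_s+X_{s+t}-X_s)_{t\ge0}$. Hence $Y$ is strong Markov.*

*(c) $Y_t\ge(x+X_t)\wedge b$ for $t\le\sigma_x(b)$, and $Y_t\le(x+X_t)\vee a$ for $t\le\tau_x(a)$.*

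*(d) For each path, $U_t$ and $D_t$ are lower semicontinuous in $(a,b)$.*

*(e) If $a<b$, then $\mathbf E(U_t+D_t)=O(1+t)$. In particular, reflection is admissible, and $G_\epsilon$ and $G$ are finite.*

*Proof.* For the band $[0,0]$ both sides of (3) vanish, so let $a<b$. Allow $s=0-$, with $X_{0-}=0$, $Y_{0-}=x$ and $R_{0-,t}=R_{0,t}$. We claim that
$$
R_{s,t}(Y_s)\le Y_t\le R_{s,t}(Y_s)+U_t-U_s. \tag{4}
$$
Both bounds come from the identity
$$
Y_t=Y_u+X_t-X_u+(U_t-U_u)-(D_t-D_u),\qquad s\le u\le t.
$$
For the upper bound, drop the last term and use $Y_u\le b$ for $u\ge0$. For the lower bound, take $u=s$ if $D_t=D_s$. Otherwise, since $dD$ is carried by $\{Y=b\}$, there are $u\in(s,t]$ with $Y_u=b$ and $D_t-D_u$ arbitrarily small.

The lower bound in (4) gives "$\ge$" in (3). For "$\le$", use the upper bound with $s=0-$ if $U_t=0$. Otherwise use it at times $s$ with $Y_s=a$ and $U_t-U_s$ arbitrarily small.

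Part (a) is read off from (3). Part (b) follows from uniqueness of the reflection and the strong Markov property of $X$.

For (c), note that $R_{0,t}(x)=(x+X_t)\wedge b$ when $t\le\sigma_x(b)$. The second inequality follows by symmetry.

For (d), $U_t$ and $D_t$ are the upward and downward variations of $Y-x-X$ on $[0-,t]$. This holds by definition for $[0,0]$, and for $a<b$ because $dU$ and $dD$ are mutually singular. Each variation is a supremum over partitions of sums that are continuous in $(a,b)$, by (a).

For (e), let $\delta=(b-a)/3$, $T_0=0$ and $T_{k+1}=\inf\{t>T_k:|X_t-X_{T_k}|>\delta\}$. On $[T_k,T_{k+1})$ the oscillation of $X$ is at most $2\delta$. By (4) and symmetry, $Y$ visits at most one barrier there. So at most one of $U,D$ grows on $(T_k,T_{k+1})$, and it grows by at most $5\delta$, because $U-D=Y-x-X$. The jump of $U+D$ at $T_{k+1}$ is at most $|\Delta X_{T_{k+1}}|$. With $N_t=\#\{k\ge0:T_k\le t\}$, this gives
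$$
U_t+D_t\le U_0+D_0+6\delta N_t+\sum_{s\le t}|\Delta X_s|\mathbf 1_{\{|\Delta X_s|>\delta\}}.
$$
The $T_k$ form a possibly terminating renewal process with positive gaps, so $\mathbf EN_t=O(1+t)$. The last sum has mean $O(t)$ because $\mathbf E|X_1|<\infty$. ∎

## 4. Proof of Theorem A

In Steps 1–5 we assume $c\in C^1$. For a band $[a,b]$, define the *marginal cost*
$$
v(x)=v_{a,b}(x)=\mathbf E\int_0^\infty e^{-\epsilon t}c'(Y^x_t)\,dt .
$$
By Lemma (a), it is jointly continuous, nondecreasing in each of $x,a,b$, and constant in $x$ on $(-\infty,a]$ and on $[b,\infty)$. By Lemma (b), for every stopping time $\rho$,
$$
v(x)=\mathbf E\Big[\int_0^\rho e^{-\epsilon t}c'(Y_t)\,dt+e^{-\epsilon\rho}v(Y_\rho)\Big]. \tag{5}
$$
Call the band *balanced* if
$$
v_{a,b}(a)=-q_u,\qquad v_{a,b}(b)=q_d. \tag{6}
$$
In that case $-q_u\le v\le q_d$. Also $a<0<b$, since $a\ge0$ would force $v\ge0$ and $b\le0$ would force $v\le0$.

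### Step 1. A balanced band exists

Fix $\epsilon_1\in(0,\epsilon_0)$. By the definition of $\epsilon_0$ and convexity, there are $r,\kappa>0$ with
$$
c'(r)\ge\epsilon_1q_d+\kappa,\qquad -c'(-r)\ge\epsilon_1q_u+\kappa. \tag{7}
$$
*We show that for every $\epsilon\le\epsilon_1$ a balanced band exists, and that all balanced bands lie in $[-L,L]$, where $L$ depends only on $\epsilon_1,r,\kappa,q$ and the law of $X$.*

The set
$$
S=\{(a,b):\ a\le0\le b,\ \ v_{a,b}(a)\ge-q_u,\ \ v_{a,b}(b)\le q_d\}
$$
is closed. It contains $(0,0)$, because $c'(0)=0$.

To see that $S$ is bounded, take $(a,b)\in S$ and start $Y$ at $b$. Let $T=2q/\kappa$ and $\rho=T\wedge\inf\{t:Y_t<r\}$. Before $\rho$ we have $c'(Y_t)\ge\epsilon q_d+\kappa$, so (5) gives
$$
q_d\ge v(b)\ge\mathbf E\big[q_d(1-e^{-\epsilon\rho})+\kappa\rho e^{-\epsilon\rho}-q_ue^{-\epsilon\rho}\big].
$$
Therefore
$$
0\ge\mathbf E\big[e^{-\epsilon\rho}(\kappa\rho-q)\big]\ge q\,e^{-\epsilon_1T}\,\mathbf P(\rho=T)-q\,\mathbf P(\rho<T),
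$$
that is, $\mathbf P(\rho<T)\ge(1+e^{\epsilon_1T})^{-1}$. But (3) gives $Y_t\ge b-2\sup_{u\le T}|X_u|$ for $t\le T$. Hence
$$
\mathbf P\Big(2\sup_{u\le T}|X_u|>b-r\Big)\ge(1+e^{\epsilon_1T})^{-1}.
$$
This bounds $b$ by a constant $L$ of the required kind. By symmetry, $a\ge-L$.

Now choose $(a,b)\in S$ with $b-a$ maximal. Suppose $v_{a,b}(b)<q_d$. A slight increase of $b$ preserves this inequality by continuity, and preserves $v_{a,b}(a)\ge-q_u$ by monotonicity. This contradicts maximality. So $v_{a,b}(b)=q_d$, and by symmetry $v_{a,b}(a)=-q_u$.

### Step 2. Every balanced band is optimal, and $G_\epsilon'=v$

Let $(Y,U,D)$ be the reflection from $x$ in a balanced band. Let $(\tilde Y,\tilde U,\tilde D)$ come from any starting point $\tilde x$ and any admissible control of finite discounted cost. Each $A\in\{U,D,\tilde U,\tilde D\}$ satisfies $\mathbf E\int e^{-\epsilon t}dA_t<\infty$; for $U$ and $D$ this is Lemma (e). We claim that
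$$
\mathbf E\int_0^\infty e^{-\epsilon t}c'(Y_t)A_t\,dt=\mathbf E\int_{[0,\infty)}e^{-\epsilon t}v(Y_t)\,dA_t. \tag{8}
$$
Indeed, $\rho_z=\inf\{t\ge0:A_t\ge z\}$ is a stopping time, and $A_t=\int_0^\infty\mathbf 1_{\{\rho_z\le t\}}\,dz$. By (5),
$$
\mathbf E\int_{\rho_z}^\infty e^{-\epsilon t}c'(Y_t)\,dt=\mathbf E\big[e^{-\epsilon\rho_z}v(Y_{\rho_z})\big].
$$
Integrating over $z>0$ gives (8). Fubini's theorem applies because $c'(Y)$ and $v$ are bounded.

By convexity,
$$
c(\tilde Y_t)-c(Y_t)\ge c'(Y_t)\big[\tilde x-x+(\tilde U_t-U_t)-(\tilde D_t-D_t)\big].
$$
Discount, integrate, apply (8), and add the control costs:
$$
\begin{aligned}
J_\epsilon(\tilde x,\tilde U,\tilde D)-J_\epsilon(x;a,b)\ \ge\ v(x)(\tilde x-x)
&+\mathbf E\int_{[0,\infty)} e^{-\epsilon t}\big(q_u+v(Y_t)\big)\,(d\tilde U_t-dU_t)\\
&+\mathbf E\int_{[0,\infty)} e^{-\epsilon t}\big(q_d-v(Y_t)\big)\,(d\tilde D_t-dD_t).
\end{aligned}
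$$
Both integrands are nonnegative. By (6), the first vanishes on $\{Y=a\}$, which carries $dU$. The second vanishes on $\{Y=b\}$, which carries $dD$. Hence
$$
J_\epsilon(\tilde x,\tilde U,\tilde D)\ge J_\epsilon(x;a,b)+v(x)(\tilde x-x).
$$
Taking $\tilde x=x$ shows that $G_\epsilon(x)=J_\epsilon(x;a,b)$. Taking the infimum over controls for general $\tilde x$, and then exchanging $x$ and $\tilde x$, gives
$$
v(x)(\tilde x-x)\le G_\epsilon(\tilde x)-G_\epsilon(x)\le v(\tilde x)(\tilde x-x).
$$
Since $v$ is continuous, $G_\epsilon\in C^1$ and $G_\epsilon'=v$.

### Step 3. Every balanced band gives a saddle point

Apply (5) with $\rho=\tau\wedge\sigma_x(b)$. By Lemma (c), $c'(Y_t)\ge c'(x+X_t)$ for $t<\rho$. If $\rho=\sigma_x(b)<\infty$, then Lemma (c) also gives $Y_\rho=b$, so $v(Y_\rho)=q_d$. In all cases $v\ge-q_u$. Thus
$$
v(x)\ge M_x(\tau,\sigma_x(b)).
$$
The symmetric argument with $\rho=\tau_x(a)\wedge\sigma$ gives $v(x)\le M_x(\tau_x(a),\sigma)$. This proves (2).

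### Step 4. The barriers can be read off from $v$

Let $[a,b]$ be balanced, and put $a'=\max\{x:v(x)=-q_u\}$ and $b'=\min\{x:v(x)=q_d\}$. Then $a\le a'<b'\le b$. *We show that $[a',b']$ is balanced.*

We have $Y^{a'}\ge Y^a$ and $v(a')=v(a)$. By right-continuity, almost surely $c'(Y^{a'}_t)=c'(Y^a_t)$ for all $t$. In particular $c'(a')=c'(a)$. (If $c$ is strictly convex, this already gives $a'=a$.)

Let $(Y^{s,y}_t)_{t\ge s}$ be the reflection in $[a,b]$ of $y+X_t-X_s$, and let $Y=Y^x$. By stationarity of increments, almost surely, for all rational $s\ge0$ and all $t\ge s$,
$$
c'(R_{s,t}(a'))\le c'(Y^{s,a'}_t)=c'(Y^{s,a}_t)\le c'(Y_t).
$$
The first inequality comes from (3). The last comes from Lemma (a) and (b), since $a\le Y_s$.

The bound $c'(R_{s,t}(a'))\le c'(Y_t)$ extends to all $s<t$ by right-continuity in $s$. It holds at $s=t$ because $c'(a')=c'(a)$. Also $R_{0,t}(x)\le Y_t$. Formula (3) for the band $[a',b]$ therefore gives $v_{a',b}\le v_{a,b}$. Monotonicity in the lower barrier gives the reverse inequality.

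So $[a',b]$ is balanced, with the same $v$. By symmetry we may then move $b$ to $b'$. With $[a_\epsilon,b_\epsilon]=[a',b']$, Steps 1–4 prove (ii), and also (i) for $c\in C^1$.

### Step 5. The second derivative

Assume the hypotheses of (iii). Write $\tau_x=\tau_x(a_\epsilon)$ and $\sigma_x=\sigma_x(b_\epsilon)$, and let $y=x+h$ with $0<h\le1$. Put
$$
\underline\rho=\tau_x\wedge\sigma_y,\qquad\overline\rho=\tau_y\wedge\sigma_x,\qquad H_t=e^{-\epsilon t}\,\frac{c'(y+X_t)-c'(x+X_t)}h .
$$
By (2),
$$
M_y(\tau_x,\sigma_y)-M_x(\tau_x,\sigma_y)\le v(y)-v(x)\le M_y(\tau_y,\sigma_x)-M_x(\tau_y,\sigma_x).
$$
The terminal payoffs cancel, leaving
$$
\mathbf E\int_0^{\underline\rho}H_t\,dt\le\frac{v(y)-v(x)}h\le\mathbf E\int_0^{\overline\rho}H_t\,dt .
$$
For $z\in[x,y]$ we have $\underline\rho\le\tau_z\wedge\sigma_z\le\overline\rho$. Before $\overline\rho$, the process $z+X_t$ stays in $I=[a_\epsilon-1,b_\epsilon+1]$. The strong Markov property at $\tau_x$ and at $\sigma_y$ gives
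$$
\begin{aligned}
\mathbf E\big[e^{-\epsilon\underline\rho}-e^{-\epsilon\overline\rho}\big]
&\le\mathbf E\big[e^{-\epsilon\tau_x}-e^{-\epsilon\tau_y}\big]+\mathbf E\big[e^{-\epsilon\sigma_y}-e^{-\epsilon\sigma_x}\big]\\
&\le\mathbf E\big[1-e^{-\epsilon\tau_0(-h)}\big]+\mathbf E\big[1-e^{-\epsilon\sigma_0(h)}\big]=:\eta(h).
\end{aligned}
$$
By Rogozin's theorem, $\eta(h)\to0$ as $h\downarrow0$.

Let $\omega$ be the modulus of continuity of $c''$ on $I$, and put
$$
w(z)=\mathbf E\int_0^{\tau_z\wedge\sigma_z}e^{-\epsilon t}c''(z+X_t)\,dt .
$$
The bounds above show that, for all $z\in[x,y]$,
$$
\Big|\frac{v(y)-v(x)}h-w(z)\Big|\le\frac{\omega(h)+\eta(h)\max_Ic''}{\epsilon}.
$$
The right side does not depend on $x$ and tends to $0$ with $h$. Taking $z=x$ and $z=y$ shows that $v'=w$ and that $w$ is continuous. This proves (iii).

### Step 6. Costs that are not differentiable

For general $c$, use the Moreau envelopes $c_n(x)=\min_y\{c(y)+n(x-y)^2\}$. They are convex and $C^1$, satisfy $c(0)\le c_n\le c$, and converge to $c$ locally uniformly.

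Given $\epsilon_1<\epsilon_0$, choose $r,\kappa>0$ with
$$
\frac{c(r)-c(0)}r>\epsilon_1q_d+\kappa,\qquad\frac{c(-r)-c(0)}r>\epsilon_1q_u+\kappa .
$$
By convexity, $c_n$ satisfies (7) for all large $n$. So for $\epsilon\le\epsilon_1$ it has a balanced band $[a_n,b_n]\subset[-L,L]$, with $L$ independent of $n$ and $\epsilon$. Pass to a subsequence along which $(a_n,b_n)$ converges, and call the limit $(a_\epsilon,b_\epsilon)$.

Let a superscript $n$ refer to the cost $c_n$. By Lemma (a) and (d), Fatou's lemma in (1), Step 2, and $c_n\le c$,
$$
J_\epsilon(x;a_\epsilon,b_\epsilon)\le\liminf_nJ^n_\epsilon(x;a_n,b_n)=\liminf_nG^n_\epsilon(x)\le G_\epsilon(x)<\infty .
$$
The limiting reflection has finite cost, so it is admissible, even if the band is $[0,0]$. It is therefore optimal for every $x$. This proves (i). ∎

**Remark.** Part (i) fails for $\epsilon>\epsilon_0$. Suppose, for instance, that $m=\lim_{r\to\infty}c(r)/r<\epsilon q_d$. Using the same control from $x$ and from $x+h$ gives $G_\epsilon(x+h)-G_\epsilon(x)\le mh/\epsilon<q_dh$ for $h>0$. But the cost of reflection in $[a,b]$ has slope $q_d$ for $x\ge b$.

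## 5. Proof of Theorem B

Adding an initial jump to a control shows that
$$
|G_\epsilon(x)-G_\epsilon(y)|\le q|x-y|. \tag{9}
$$

Suppose an admissible control has $J(x,U,D)<\lambda$. Then $\mathbf EC_t\le\lambda t+K$ for some $K$ and all $t$, so (1) gives $\epsilon G_\epsilon(x)\le\lambda+\epsilon K$. Hence
$$
\limsup_{\epsilon\downarrow0}\epsilon G_\epsilon(x)\le G(x)<\infty. \tag{10}
$$

For small $\epsilon$, let $Y^\epsilon$ and $C^\epsilon$ be the state and the accumulated cost under reflection in $[a_\epsilon,b_\epsilon]\subset[-L,L]$. This band is optimal from every starting point. The Markov property at a fixed time $T$ therefore gives
$$
G_\epsilon(x)=\mathbf E\int_{[0,T]}e^{-\epsilon t}dC^\epsilon_t+e^{-\epsilon T}\,\mathbf EG_\epsilon(Y^\epsilon_T)\ge e^{-\epsilon T}\big(\mathbf EC^\epsilon_T+\mathbf EG_\epsilon(Y^\epsilon_T)\big).
$$
By (9),
$$
\mathbf EC^\epsilon_T\le(e^{\epsilon T}-1)G_\epsilon(x)+q(|x|+L).
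$$

Given any sequence $\epsilon_n\to0$, pass to a subsequence with $(a_{\epsilon_n},b_{\epsilon_n})\to(a,b)$. Let $C$ be the accumulated cost of reflection in $[a,b]$. By Lemma (a) and (d) and Fatou's lemma,
$$
\mathbf EC_T\le T\liminf_n\epsilon_nG_{\epsilon_n}(x)+q(|x|+L).
$$
This is finite by (10), so the reflection is admissible. Divide by $T$, let $T\to\infty$, and use (10) again:
$$
G(x)\le J(x;a,b)\le\liminf_n\epsilon_nG_{\epsilon_n}(x)\le\limsup_n\epsilon_nG_{\epsilon_n}(x)\le G(x).
$$
So $[a,b]$ is optimal for every $x$. Since the original sequence was arbitrary, $\epsilon G_\epsilon(x)\to G(x)$. Finally, (9) gives $|\epsilon G_\epsilon(x)-\epsilon G_\epsilon(0)|\le\epsilon q|x|$. Thus $G$ is constant and the convergence is uniform on compact sets. ∎
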